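\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, hmargin=3.2cm, vmargin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Splitting for electromagnetic Lagrangians]{Splitting for electromagnetic Lagrangians and the rigidity of Majumdar--Papapetrou spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setlist[enumerate]{label={(\roman*)}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\action}{\mathrm{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
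\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove a splitting theorem for charged particles on globally hyperbolic Lorentzian manifolds: under a nonnegativity condition on the electromagnetic Ricci curvature, one complete action-minimizing worldline forces the whole region with which it can exchange signals to be stationary. For the Einstein--Maxwell equations the condition holds up to the extremal charge-to-mass ratio, which is sharp, and the theorem characterizes the Majumdar--Papapetrou spacetimes without any assumption of symmetry or asymptotic flatness.
\end{abstract}

\maketitle

\section{Introduction}

The basic rigidity statement for nonnegative Ricci curvature is the splitting theorem of Cheeger and Gromoll~\cite{CG}. Its Lorentzian form was conjectured by Yau and proved by Eschenburg, Galloway and Newman~\cite{Esch,Gal89,New}. It says that a spacetime which satisfies the strong energy condition, is globally hyperbolic or timelike complete, and contains a complete timelike line, is a metric product. Later proofs and extensions include~\cite{GH,AGH,BGMOS,COO}.

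\medskip
Assouline and Manini have recently brought charged particles into this circle of ideas. Building on~\cite{Kl,As}, they construct in~\cite{AM1} needle decompositions and displacement interpolations for the action of a particle in an electromagnetic field $F$. In~\cite{AM2} they show that convexity of entropy along these interpolations is equivalent to the nonnegativity of a modified Ricci curvature $\Ric_F$, thereby extending the description of the strong energy condition in~\cite{McC,CM}. The present paper determines what becomes of the splitting theorem in this theory.

\medskip
One cannot expect a product. In the spacetimes of Majumdar and Papapetrou~\cite{Maj,Pap,HH}, which describe extremal black holes in equilibrium, every particle at rest whose charge equals its mass minimizes the action for all time. There is also a new analytic obstacle. The classical proofs use that a maximizing geodesic aimed at a distant point of the line is long, because its length is the quantity being maximized. The action of a charged particle gives no control on its proper time, and a minimizer may even be a null geodesic~\cite{MS}. Assuming completeness removes part of this obstacle, but it also excludes the black holes.

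\medskip
The closest earlier result for $F\neq0$ that we know of is Galloway's null splitting theorem~\cite{Gal00}, since a minimizing worldline lifts to a null line of the Kaluza--Klein metric. That theorem assumes null completeness, and it produces one totally geodesic null hypersurface in the Kaluza--Klein space. We need no completeness beyond that of the given worldline, and we obtain a Killing field of the spacetime itself.

\subsection{The splitting theorem}

Let $(M,g)$ be a smooth, connected, time-oriented, globally hyperbolic Lorentzian manifold of dimension $n\ge2$ and signature $(+-\cdots-)$. Causal curves are future-directed, and $SM$ is the set of future-directed unit timelike vectors. Let $A$ be a smooth one-form, put $F:=\de A$, and define $F^\sharp$ by $\langle X,F^\sharp X'\rangle=F(X,X')$. The \emph{action} of a causal curve is
\[
  \action[\sigma]:=-\int\bigl(|\dot\sigma|+A(\dot\sigma)\bigr).
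\]
A \emph{trajectory} is a solution of the Lorentz force equation $\nabla_{\dot\sigma}\dot\sigma=F^\sharp\dot\sigma$ with $\dot\sigma\in SM$. A \emph{complete line} is a trajectory $\gamma:\RR\to M$ each of whose compact segments minimizes the action among all causal curves with the same endpoints. The region with which $\gamma$ can exchange signals is
\[
  I(\gamma):=I^+(\gamma)\cap I^-(\gamma).
\]

\medskip
Write $\rho(w):=\tr\bigl(X\mapsto(\nabla_XF^\sharp)w\bigr)$ for the current and $\langle F,F\rangle:=F_{ab}F^{ab}$. The \emph{electromagnetic Ricci curvature} of~\cite{AM2} is the restriction to $SM$ of the fiberwise polynomial
\begin{equation}\label{eq:RicF}
  \Ric_F(w):=\Ric(w,w)-\rho(w)+\tfrac12\langle F^\sharp w,F^\sharp w\rangle+\tfrac14\langle F,F\rangle,\qquad w\in TM.
\end{equation}
We shall assume \emph{one} of the following two conditions.
\begin{enumerate}[label=(\Roman*)]
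  \item\label{I} There is $m_0>1$ such that $\Ric_F(mv)\ge0$ for all $v\in SM$ and $1\le m\le m_0$.
  \item\label{II} $\Ric_F\ge0$ on $SM$, and every maximal trajectory is defined on all of $\RR$.
\end{enumerate}
For $A=0$, condition~\ref{I} is exactly the strong energy condition.

\begin{theorem}[Electromagnetic splitting]\label{thm:split}
Assume~\ref{I} or~\ref{II}, and let $\gamma$ be a complete line. Then $I(\gamma)$ is diffeomorphic to a product $\RR\times Y$ in such a way that
\begin{equation}\label{eq:normal}
  g=N^2(\de t+\omega)^2-h,\qquad A+\de u=-N(\de t+\omega).
\end{equation}
Here $h$ is a Riemannian metric, $N$ a positive function and $\omega$ a one-form on $Y$, all smooth, and $u$ is a smooth function on $I(\gamma)$. The metric $N^{-2}h$ is complete. The curves $\RR\times\{y\}$, parametrized by proper time, are complete lines, $\gamma$ is one of them, and $\Ric_F$ vanishes on their velocities.

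If $F=0$ on $I(\gamma)$, then $I(\gamma)=M$ and the universal cover of $M$ is a metric product. If $A=0$, then $M$ itself is a metric product.
\end{theorem}

Thus $\partial_t$ is a complete timelike Killing field on $I(\gamma)$, and the field $F$ is determined by the metric and $\partial_t$. Conversely, in a spacetime of the form~\eqref{eq:normal} all the curves $\RR\times\{y\}$ are complete lines, since $\action[\sigma]\ge\int_\sigma\de u$ with equality along them. The case $A=0$ is Galloway's theorem~\cite{Gal89}. We do not know whether $I(\gamma)=M$ always holds, nor whether the inequality $\Ric_F\ge0$ on $SM$ suffices by itself.

\subsection{Application to the Einstein--Maxwell equations}

Let $n\ge4$ and let $\cF=\de\cA$ be an electromagnetic field. We choose units in which the source-free Einstein--Maxwell equations read
\begin{equation}\label{eq:EM}
  \Ric(X,X)=-\frac{n-2}{n-3}\langle\cF^\sharp X,\cF^\sharp X\rangle+\frac{\langle\cF,\cF\rangle}{2(n-3)}\langle X,X\rangle,\qquad \de{\star\cF}=0.
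\end{equation}
A particle of charge-to-mass ratio $s$ corresponds to $A=s\cA$, and $|s|=1$ is the ratio of an extremal black hole. A \emph{Majumdar--Papapetrou spacetime} is a solution of the form
\begin{equation}\label{eq:MP}
  g=U^{-2}\de t^2-U^{2/(n-3)}\hat h,\qquad \cF=\pm\,\de(U^{-1})\wedge\de t,
\end{equation}
where $\hat h$ is a Ricci-flat Riemannian metric and $U$ is a positive $\hat h$-harmonic function.

\begin{theorem}\label{thm:EM}
Let $(M,g,\cF)$ be a globally hyperbolic solution of~\eqref{eq:EM} containing a complete line $\gamma$ for the charge-to-mass ratio $s$.
\begin{enumerate}
  \item If $|s|<1$, then $\cF=0$, and the universal cover of $M$ is the product of the time axis with a complete Ricci-flat manifold.
  \item If $|s|=1$, then the universal cover of $I(\gamma)$ is a Majumdar--Papapetrou spacetime.
\end{enumerate}
For every $s$ with $|s|>1$, both conclusions fail in the exterior of a suitable subextremal Reissner--Nordstr\"om black hole.
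\end{theorem}

In four dimensions the spacetimes which occur can be listed.

\begin{theorem}\label{thm:four}
Let $n=4$ and $|s|=1$ in Theorem~\ref{thm:EM}. Then the universal cover of $I(\gamma)$ is $\RR\times(\RR^3\setminus Z)$ with
\[
  g=U^{-2}\de t^2-U^2|\de x|^2,\qquad U(x)=c+\int_Z\frac{\de\mu(y)}{|x-y|},
\]
where $Z$ is a closed set of zero Newtonian capacity, $c\ge0$, and $\mu$ is a nonnegative measure. If $\langle\cF,\cF\rangle$ is bounded on $I(\gamma)$, then $Z$ is a discrete set $\{x_i\}$ and $U=c+\sum_i m_i/|x-x_i|$ with $m_i>0$.
\end{theorem}

The earlier characterizations of these spacetimes known to us start from asymptotic flatness, together with either staticity~\cite{CT} or equality of mass and charge~\cite{GHu,HZ}. Here the only datum is one worldline. The same method applies to five-dimensional minimal supergravity, where the form $\omega$ in~\eqref{eq:normal} need not be closed; see Theorem~\ref{thm:sugra}.

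\subsection{An auxiliary dimension}

As in the classical case, we apply a strong maximum principle to the sum of two Busemann functions. The Laplacian comparison behind it has an error inversely proportional to the proper time of the minimizers, so we have to force them to be long. To do so we pass to $M\times\RR$, with a flat and uncharged extra direction, and move the target point a distance $k$ in that direction. If the target lies at proper time $k^3$ along $\gamma$, this changes the action by $O(1/k)$. On the other hand, momentum in the extra direction is conserved, so a minimizer that starts almost tangent to $M$ needs proper time at least of order $k$ to arrive. Condition~\ref{I} says precisely that $\Ric_F\ge0$ in $M\times\RR$ for such velocities.

\medskip
The maximum principle gives a divergence-free solution of the Hamilton--Jacobi equation near $\gamma$. Its velocity field is not parallel, and could become null at the edge of its domain. A Riccati estimate shows that the Busemann function would then be unbounded, which cannot happen inside $I(\gamma)$. Finally, $I(\gamma)$ turns out to be a bundle of affine lines with a connection, and the absence of closed timelike curves reduces its holonomy to translations. This produces the Killing field.

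\subsection{Structure of the paper}
Section~\ref{sec:action} contains the variational formulas. In Section~\ref{sec:local} we introduce the auxiliary dimension and prove a local rigidity statement. Section~\ref{sec:global} completes the proof of Theorem~\ref{thm:split}, and Section~\ref{sec:EM} treats the field equations.

\section{Action and curvature}\label{sec:action}

\subsection{Electric and magnetic parts}

Let $v\in SM$, let $e_0=v,e_1,\dots,e_{n-1}$ be an orthonormal basis, and write $F_{ab}:=F(e_a,e_b)$. The electric field $E_v:=F^\sharp v$ and the magnetic field $B_v:=F|_{v^\perp}$ have the squared norms
\[
  |E_v|^2=\sum_{i\ge1}F_{i0}^2,\qquad |B_v|^2=\sum_{1\le i<j}F_{ij}^2,
\]
and $\langle F,F\rangle=2(|B_v|^2-|E_v|^2)$. Hence
\begin{equation}\label{eq:RicEB}
  \Ric_F(mv)=m^2\Ric(v,v)-m\rho(v)-\tfrac{m^2+1}{2}|E_v|^2+\tfrac12|B_v|^2.
\end{equation}
For a bilinear form $Q$ we set
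\[
  \tr_vQ:=\sum_{a=0}^{n-1}Q(e_a,e_a).
\]
This is the trace with respect to the \emph{Riemannian} metric $2v^\flat\otimes v^\flat-g$. Using it to obtain an elliptic operator follows the $p$-d'Alembertian approach of~\cite{BGMOS}.

Reversing the time orientation and the sign of $A$ preserves the action and conditions~\ref{I} and~\ref{II}. Every statement about the future therefore has a counterpart about the past.

\subsection{Cost and minimizers}

Let $\cc(x,y)$ be the infimum of the action over causal curves from $x$ to $y$, with $\inf\varnothing=+\infty$. It satisfies the triangle inequality. If $\sigma$ is a $C^1$ timelike curve from $x$ to $y$, then by moving its endpoints we see that
\begin{equation}\label{eq:usc}
  \limsup_{(x',y')\to(x,y)}\cc(x',y')\le\action[\sigma].
\end{equation}

\begin{lemma}[\cite{Min,CaMi,MS}]\label{lem:min}
If $y\in J^+(x)\setminus\{x\}$, then $\cc(x,y)$ is attained by a smooth causal curve $\sigma$ of constant speed $|\dot\sigma|\ge0$ which satisfies
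\begin{equation}\label{eq:LF}
  \nabla_{\dot\sigma}\dot\sigma=|\dot\sigma|\,F^\sharp\dot\sigma.
\end{equation}
\end{lemma}

We recall the reason. A minimizer exists by the limit curve theorem. Along a causal curve of the Kaluza--Klein metric $g-(\de\varphi-A)^2$, the coordinate $\varphi$ increases by at most minus the action of the projection, with equality for the lift $\dot\varphi=|\dot\sigma|+A(\dot\sigma)$. The endpoints of the lift of a minimizer are therefore not chronologically related. So the lift is a null pregeodesic, and its projection solves~\eqref{eq:LF}.

From now on, a \emph{minimizer} is a curve as in Lemma~\ref{lem:min}. It is either a null geodesic or a reparametrized trajectory.

\subsection{Support functions}

The next lemma is the index form version of the Bochner inequality of~\cite{AM2}; cf.~\cite{Asz} for Riemannian magnetic systems.

\begin{lemma}\label{lem:support}
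Let $\sigma:[0,\ell]\to M$ be a trajectory with $\sigma(0)=x$ and $\dot\sigma(0)=v$, and let $f$ be a smooth function with $f(0)=1$ and $f(\ell)=0$. There is a smooth function $\psi\ge\cc(\cdot,\sigma(\ell))$ near $x$ such that, at the point $x$,
\begin{equation}\label{eq:support}
  \psi=\action[\sigma],\qquad \de\psi-A=v^\flat,\qquad
  \tr_v\nabla(\de\psi-A)=\int_0^\ell\bigl((n-1)\dot f^2-f^2\Ric_F(\dot\sigma)\bigr)\de\tau.
\end{equation}
If $\ell\ge1$ and $v$ lies in a compact set $\cV\subseteq SM$, then for a suitable $f$ the function $\psi$ is defined on a ball around $x$ whose radius depends only on $\cV$, and its first and second derivatives are bounded in terms of $\cV$.
\end{lemma}

\begin{proof}
Denote by $\perp$ the projection onto $\dot\sigma^\perp$. Since $(F^\sharp\,\cdot)^\perp$ is skew on $\dot\sigma^\perp$, there is an orthonormal frame $e_0=\dot\sigma,e_1,\dots,e_{n-1}$ along $\sigma$ with $(\nabla_{\dot\sigma}e_i)^\perp=\frac12(F^\sharp e_i)^\perp$. Explicitly,
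\[
  \nabla_{\dot\sigma}e_i=\tfrac12\sum_{j\ge1}F_{ij}e_j-F_{i0}e_0,\qquad i\ge1.
\]
For a small vector $\xi=\sum\xi^ae_a(0)$ put $J:=f\sum\xi^ae_a$, and let $\psi(\exp_x\xi)$ be the action of the timelike curve $\tau\mapsto\exp_{\sigma(\tau)}J(\tau)$. This curve ends at $\sigma(\ell)$, so $\psi\ge\cc(\cdot,\sigma(\ell))$. The first variation formula gives $\de\psi=v^\flat+A$ at $x$. With $J':=\nabla_{\dot\sigma}J$, the second variation formula gives
\[
  \nabla(\de\psi-A)(\xi,\xi)=\int_0^\ell\Bigl(-\langle J'^\perp,J'^\perp\rangle+\langle R(J,e_0)e_0,J\rangle-(\nabla_JF)(J,e_0)-F(J,J')\Bigr)\de\tau.
\]
For $\xi=e_0$ the four terms are $f^2|E|^2$, $0$, $0$ and $-f^2|E|^2$, where $E=E_{\dot\sigma}$ and $B=B_{\dot\sigma}$. Summed over $\xi=e_1,\dots,e_{n-1}$, they are
\[
  (n-1)\dot f^2+\tfrac12f^2|B|^2,\qquad -f^2\Ric(e_0,e_0),\qquad f^2\rho(e_0),\qquad f^2(|E|^2-|B|^2).
\]
By~\eqref{eq:RicEB} with $m=1$, this proves~\eqref{eq:support}.

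For the last assertion, choose $\eps_0\in(0,1)$ such that all trajectories with initial velocity in $\cV$ exist on $[0,\eps_0]$, and fix an $f$ supported in $[0,\eps_0)$. Then $\psi-\action[\sigma]$ depends smoothly on the initial frame, which ranges over a compact set.
\end{proof}

\subsection{Divergence-free solutions of the Hamilton--Jacobi equation}

\begin{lemma}\label{lem:rigid}
Assume that $\Ric_F\ge0$ on $SM$. Let $u$ be a smooth function on an open set such that $V:=-(\de u+A)^\sharp$ takes values in $SM$ and $\Div V=0$. Then $\Ric_F(V)=0$ and
\begin{equation}\label{eq:DV}
  2\nabla_XV=F^\sharp X+\langle X,V\rangle F^\sharp V+\langle X,F^\sharp V\rangle V.
\end{equation}
Moreover, the tensors $\theta:=V^\flat$, $\alpha:=(F^\sharp V)^\flat$ and $h:=\theta\otimes\theta-g$ satisfy
\begin{equation}\label{eq:Lie}
  \Lie_V\theta=\alpha,\qquad \Lie_V\alpha=0,\qquad \Lie_Vh=0.
\end{equation}
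\end{lemma}

\begin{proof}
Write $DX:=\nabla_XV$, $E:=E_V$ and $B:=B_V$. Since $\de\theta=-F$, the skew part of $D$ is $\frac12F^\sharp$. Since the image of $D$ lies in $V^\perp$, it follows that $DV=E$. On $V^\perp$ we have $D=\Theta+\frac12(F^\sharp\,\cdot)^\perp$ with $\Theta$ self-adjoint. Thus
\[
  \tr D^2=\tr\Theta^2-\tfrac12|B|^2,\qquad \Div E=\rho(V)+\tr(F^\sharp D)=\rho(V)+|E|^2-|B|^2.
\]
As $\tr D=0$, the Ricci identity reads
\begin{equation}\label{eq:Ricci}
  \Ric(X,V)=\tr\bigl(X'\mapsto(\nabla_{X'}D)X\bigr).
\end{equation}
For $X=V$ this is $\Ric(V,V)=\Div E-\tr D^2$, that is, $\Ric_F(V)+\tr\Theta^2=0$. Both terms are nonnegative, so both vanish. The vanishing of $\Theta$ gives~\eqref{eq:DV} and $\Lie_Vh=0$. Cartan's formula gives $\Lie_V\theta=-\iota_VF=\alpha$.

\medskip
It remains to compute $\Lie_V\alpha$, which vanishes on $V$ because $\alpha(V)=0$. Let $X\perp V$. Inserting~\eqref{eq:DV} in~\eqref{eq:Ricci} we get
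\[
  2\Ric(X,V)=\rho(X)+\langle DE,X\rangle+(\nabla_V\alpha)(X).
\]
By~\eqref{eq:DV} we also have $\langle DE,X\rangle=-\frac12\langle E,F^\sharp X\rangle$ and $(\Lie_V\alpha)(X)=(\nabla_V\alpha)(X)+\frac12\langle E,F^\sharp X\rangle$. Therefore
\[
  (\Lie_V\alpha)(X)=2\Ric(X,V)-\rho(X)+\langle F^\sharp V,F^\sharp X\rangle.
\]
The right-hand side is the derivative of~\eqref{eq:RicF} at $V$ in the direction $X$. It is zero, because $\Ric_F$ attains its minimum over the fiber of $SM$ at $V$.
\end{proof}

In Kaluza--Klein terms, the identity $\Lie_V\alpha=0$ is the familiar fact that the rotation one-form of a non-expanding horizon is constant along its generators.

\section{Local rigidity}\label{sec:local}

In this section and the next we assume~\ref{I} or~\ref{II}, fix a complete line $\gamma$, and write $I:=I(\gamma)$. The set $I$ is open, connected and causally convex, since it is the increasing union of the diamonds $I^+(\gamma(-r))\cap I^-(\gamma(r))$.

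\subsection{Busemann functions}

Define $S_\gamma:\RR\to\RR$ by $S_\gamma(0)=0$ and $S_\gamma(t')-S_\gamma(t)=\action[\gamma|_{[t,t']}]$. By the triangle inequality, the limits
\[
  b^+(x):=\lim_{r\to\infty}\bigl[\cc(x,\gamma(r))-S_\gamma(r)\bigr],\qquad
  b^-(x):=\lim_{r\to\infty}\bigl[\cc(\gamma(-r),x)+S_\gamma(-r)\bigr]
\]
are monotone nonincreasing. On $I$, both functions are locally bounded above by~\eqref{eq:usc}, and $b^++b^-\ge0$ because $\gamma$ minimizes. So both are locally bounded on $I$. We set
\[
  u:=b^-|_I,
\]
and note that $u(x')-u(x)\le\cc(x,x')$.

\medskip
We now define a spacetime $(M',g')$ and points $y_k^\pm\in M'$ for $k\ge1$:
\[
\begin{array}{llll}
  \text{under~\ref{I}:} & M':=M\times\RR, & g':=g-\de z^2, & y_k^\pm:=(\gamma(\pm k^3),k);\\[2pt]
  \text{under~\ref{II}:} & M':=M, & g':=g, & y_k^\pm:=\gamma(\pm k^3).
\end{array}
\]
In the first case we identify $M$ with $M\times\{0\}$, and pull back $A$, $b^\pm$ and $u$ to $M'$. The spacetime $M'$ is globally hyperbolic, so Section~\ref{sec:action} applies to it; let $\cc'$ be its cost. The points $y_k^\pm$ leave every compact set, because the time separation is bounded on compact sets. Put
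\[
  b_k^+(x):=\cc'(x,y_k^+)-S_\gamma(k^3),\qquad b_k^-(x):=\cc'(y_k^-,x)+S_\gamma(-k^3).
\]
Projecting a causal curve to $M$ does not increase its action. Hence
\begin{equation}\label{eq:squeeze}
  b_k^\pm\ge b^\pm,\qquad\text{and}\qquad b^++b^-\ge0\ \text{ over } I.
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:dom}
  b_k^+(x)\le\cc'(x,x')+b_k^+(x'),\qquad b_k^-(x')\le b_k^-(x)+\cc'(x,x').
\end{equation}

\begin{definition}\label{def:cal}
A trajectory $\eta$ in $M$, defined on an open interval, is \emph{calibrated} if there is a real function $u_\eta$ on this interval such that $u_\eta(t')-u_\eta(t)=\action[\eta|_{[t,t']}]$ for $t<t'$, and
\[
  \limsup_{k\to\infty}b_k^-(\eta(t))\le u_\eta(t),\qquad \limsup_{k\to\infty}b_k^+(\eta(t))\le-u_\eta(t)\qquad\text{for all $t$.}
\]
The union of all calibrated trajectories is denoted by $\cT$.
\end{definition}

A calibrated trajectory lies in $I$, since $b_k^\pm$ are eventually finite at each of its points. By~\eqref{eq:squeeze}, $u_\eta=u\circ\eta$ and $b_k^\mp\to\pm u$ along $\eta$. In particular $\eta$ minimizes the action.

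The line $\gamma$ is calibrated, with $u_\gamma=S_\gamma$. This is clear under~\ref{II}. Under~\ref{I}, lift $\gamma|_{[t,k^3]}$ to $M'$ by letting $z$ grow linearly from $0$ to $k$. This raises the action by
\[
  (k^3-t)-\sqrt{(k^3-t)^2-k^2}=O(1/k),
\]
and the same holds in the past.

\begin{proposition}\label{prop:local}
Let $\eta$ be a calibrated trajectory and $p=\eta(0)$. On a neighborhood of $p$ in $M$, the function $u$ is smooth, and $V:=-(\de u+A)^\sharp$ takes values in $SM$ and satisfies $\Div V=0$. Moreover $V|_p=\dot\eta(0)$, and for every $x$ in this neighborhood the maximal trajectory with initial velocity $V|_x$ is calibrated.
\end{proposition}

We prove the proposition in three steps, keeping $\eta$ and $p$ fixed.

\subsection{Minimizers are timelike and long}

\begin{lemma}\label{lem:long}
Let $\cV\subseteq SM'$ be a sufficiently small compact neighborhood of $\dot\eta(0)$. There are a neighborhood $O$ of $p$ in $M'$ and numbers $\ell_k\to\infty$ such that the following holds for all large $k$ and all $x\in O$. There exist minimizers from $x$ to $y_k^+$ and from $y_k^-$ to $x$. Each of them is timelike, its unit velocity at $x$ lies in $\cV$, its proper time is at least $\ell_k$, and $\Ric_F\ge0$ on its unit velocities.
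\end{lemma}

\begin{proof}
We treat minimizers to $y_k^+$. Let $x_k\to p$ in $M'$, where $k$ runs through any sequence tending to infinity. For small $\delta>0$, by~\eqref{eq:dom} and~\eqref{eq:usc},
\begin{equation}\label{eq:upper}
  \limsup_k b_k^+(x_k)\le\action[\eta|_{[0,\delta]}]-u(\eta(\delta))=-u(p).
\end{equation}
So for large $k$ there is a minimizer from $x_k$ to $y_k^+$. Let $\sigma_k$ be any of them, parametrized so that $\dot\sigma_k(0)$ has unit length for an auxiliary Riemannian metric. After passing to a subsequence, $\dot\sigma_k(0)$ converges to a nonzero causal vector $\zeta$. Since $y_k^+$ leaves every compact set, the curves $\sigma_k$ are defined on a common interval $[0,\eps_0]$, and converge there in $C^1$ to the solution $\sigma$ of~\eqref{eq:LF} with $\dot\sigma(0)=\zeta$.

For small $\eps>0$ we have
\begin{align*}
  b_k^+(\eta(-\eps))&\le\cc'(\eta(-\eps),\sigma_k(\eps))+b_k^+(\sigma_k(\eps)),\\
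  b_k^+(x_k)&=\action[\sigma_k|_{[0,\eps]}]+b_k^+(\sigma_k(\eps)).
\end{align*}
Subtracting, and using~\eqref{eq:upper} and the calibration of $\eta$, we find
\begin{align*}
  \liminf_k\cc'(\eta(-\eps),\sigma_k(\eps))&\ge\action[\eta|_{[-\eps,0]}]+\action[\sigma|_{[0,\eps]}]\\
  &=-\eps(1+|\zeta|)-\eps A(\dot\eta(0)+\zeta)+O(\eps^2).
\end{align*}
On the other hand, the coordinate segment from $\eta(-\eps)$ to $\sigma(\eps)$ is timelike, and its action is $-\eps|\dot\eta(0)+\zeta|-\eps A(\dot\eta(0)+\zeta)+O(\eps^2)$. By~\eqref{eq:usc} we conclude that $|\dot\eta(0)+\zeta|\le1+|\zeta|$. This is the equality case of the reverse triangle inequality, so $\zeta$ is a positive multiple of $\dot\eta(0)$.

As the sequence was arbitrary, there is a precompact neighborhood $O$ of $p$ from which, for large $k$, minimizers exist, are timelike, and have unit initial velocity in $\cV$.

\medskip
Assume~\ref{I}, and write the unit velocity of such a minimizer as $(w,\dot z)$, where $|w|^2=1+\dot z^2$. The component $\dot z$ is constant, because $\partial_z$ is parallel and lies in the kernel of $F$. If $\cV$ is small, then $|\dot z|\le1$ and $1\le|w|\le m_0$. The electromagnetic Ricci curvature of $M'$ at $(w,\dot z)$ equals $\Ric_F(w)$ by~\eqref{eq:RicF}, so it is nonnegative. Since the minimizer has to reach $z=k$, its proper time is at least $k-\sup_O|z|$.

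Assume~\ref{II}. For every $T$, the trajectories with initial velocity in $\cV$ stay in a compact set up to proper time $T$, and this set does not contain $y_k^+$ for large $k$. So the proper times again tend to infinity uniformly.
\end{proof}

Shrink $O$ to a small coordinate ball, and put $\eps_k:=n/\ell_k$. For $x\in O$ and large $k$, choose minimizers as in Lemma~\ref{lem:long}, with unit velocities $v^\pm\in\cV$ at $x$. We apply Lemma~\ref{lem:support} and its time reverse in $M'$, once with $f=1-\tau/\ell$ and once with the function $f$ of its last assertion. After adding constants, we obtain smooth functions $\psi^\pm$ and $\psi_0^\pm$ which touch $b_k^\pm$ from above at $x$, and satisfy there
\begin{equation}\label{eq:barrier}
  \de\psi^\pm\mp A=\de\psi_0^\pm\mp A=\pm(v^\pm)^\flat,\qquad
  \tr_{v^\pm}\nabla(\de\psi^\pm\mp A)\le\eps_k.
\end{equation}
The functions $\psi_0^\pm$ are defined on $O$, and their first and second derivatives are bounded independently of $x$ and $k$. Hence the $b_k^\pm$ are uniformly Lipschitz and uniformly semiconcave on $O$.

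\subsection{The maximum principle}

The following argument is of the type introduced by Calabi; cf.~\cite{AGH,BGMOS}.

\begin{lemma}\label{lem:max}
We have $b_k^-\to u$ and $b_k^+\to-u$ uniformly on $O$.
\end{lemma}

\begin{proof}
The sequences $b_k^\pm$ are equi-Lipschitz and converge at $p$. By~\eqref{eq:squeeze}, it suffices to show that every uniform subsequential limit $w$ of $w_k:=b_k^++b_k^-$ vanishes. We know that $w\ge0$ and $w(p)=0$.

Suppose that $w\not\equiv0$. Then there is a closed coordinate ball in $O$, with center $x_0$, on which $w$ vanishes at exactly one point $x_1$, lying on its boundary. Let $K\subseteq O$ be a closed ball centered at $x_1$ which does not contain $x_0$, and let
\[
  \chi(x):=e^{-\lambda|x-x_0|^2}-e^{-\lambda|x_1-x_0|^2},
\]
with $\lambda>0$ to be chosen. The function $w$ is positive on the compact set $\partial K\cap\{\chi\ge0\}$. So for small $\delta>0$, depending on $\lambda$, we have $w-\delta\chi>0$ on $\partial K$ and $\delta\|\chi\|_{C^2(K)}\le1$. Since $w-\delta\chi$ vanishes at $x_1$, for large $k$ in our subsequence the function $w_k-\delta\chi$ has a local minimum at an interior point $x$ of $K$.

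Take the support functions~\eqref{eq:barrier} at this point. Then, at $x$,
\begin{equation}\label{eq:touch}
  (v^+-v^-)^\flat=\delta\,\de\chi,\qquad \nabla^2\psi^++\nabla^2\psi^-\ge\delta\nabla^2\chi,
\end{equation}
and the second relation also holds with $\psi_0^+$ in place of $\psi^+$. Consequently $\nabla^2\psi^-$ is bounded below. Its trace for a uniformly positive definite metric is bounded above by~\eqref{eq:barrier}. Therefore $|\nabla^2\psi^-|\le C$, where $C$ is independent of $k$, $\lambda$ and $\delta$.

The operator $\tr_v$ depends on $v\in\cV$ in a Lipschitz way. Hence~\eqref{eq:touch} and~\eqref{eq:barrier} give
\[
  \delta\tr_{v^+}\nabla^2\chi\le\tr_{v^+}\nabla(\de\psi^+-A)+\tr_{v^+}\nabla(\de\psi^-+A)\le2\eps_k+C_1\delta|\de\chi|,
\]
with $C_1$ independent of $k$, $\lambda$ and $\delta$. If $\lambda$ is chosen large enough, then $\tr_v\nabla^2\chi-C_1|\de\chi|\ge c_0>0$ for all $v\in\cV$ based in $K$. We get $\delta c_0\le2\eps_k$, which is false for large $k$.
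\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

By Lemma~\ref{lem:max}, both $u$ and $-u$ are semiconcave on $O$, so $u$ is locally $C^{1,1}$. Put $V:=-(\de u+A)^\sharp$. Fix $x\in O$ and let $v_k^\pm$ be the velocities at $x$ of the minimizers of Lemma~\ref{lem:long}. The covectors $\pm((v_k^\pm)^\flat+A)$ are supergradients of the uniformly semiconcave functions $b_k^\pm$, and so they converge to $\mp\de u|_x$. That is,
\begin{equation}\label{eq:velocities}
  v_k^\pm\to V|_x.
\end{equation}
Thus $V$ is a future-directed unit field. It is tangent to $M$, because $u$ does not depend on $z$. Since $\cV$ in Lemma~\ref{lem:long} may be taken arbitrarily small, $V|_p=\dot\eta(0)$.

\medskip
Let $x$ be a point at which $\de u$ is differentiable. Let $q$ be the second-order Taylor polynomial of $-u$ at $x$, minus $\delta|\cdot-x|^2$. Then $b_k^+-q$ has local minima at points $x_k\to x$. At $x_k$ we have $\de q=\de\psi^+$ and $\nabla^2q\le\nabla^2\psi^+$, so $\tr_{v^+}\nabla(\de q-A)\le\eps_k$ by~\eqref{eq:barrier}. Letting $k\to\infty$ and then $\delta\to0$, we get $\tr_V\nabla(\de u+A)\ge0$ at $x$. The same argument with $b_k^-$ gives the opposite inequality. Hence
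\[
  \tr_V\nabla(\de u+A)=0\qquad\text{almost everywhere on $O$.}
\]
This is a linear elliptic equation for $u$ with Lipschitz coefficients. By~\cite[Th.~9.19]{GT} and bootstrapping, $u$ is smooth. As $\langle\nabla_VV,V\rangle=0$, the equation says that $\Div V=0$.

\medskip
Finally, let $x\in O\cap M$, let $\sigma$ be the maximal trajectory with $\dot\sigma(0)=V|_x$, and let $u_\sigma$ be the primitive of the action along $\sigma$ with $u_\sigma(0)=u(x)$. Let $\sigma_k$ be unit-speed minimizers from $x$ to $y_k^+$. Their proper times tend to infinity, so by~\eqref{eq:velocities} they converge to $\sigma$ in $C^1$ on every interval $[0,t']$ in the domain of $\sigma$. For $t$ in this domain and $t'>\max\{t,0\}$, inequality~\eqref{eq:dom} gives
\[
  b_k^+(\sigma(t))\le\cc'(\sigma(t),\sigma_k(t'))+b_k^+(x)-\action[\sigma_k|_{[0,t']}].
\]
By~\eqref{eq:usc}, the upper limit of the right-hand side is at most
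\[
  \action[\sigma|_{[t,t']}]-u(x)-\action[\sigma|_{[0,t']}]=-u_\sigma(t).
\]
In the same way, $\limsup_kb_k^-(\sigma(t))\le u_\sigma(t)$. So $\sigma$ is calibrated.\qed

\section{Global splitting}\label{sec:global}

By Proposition~\ref{prop:local}, the set $\cT\subseteq I$ is open, the field $V$ is smooth on $\cT$, and the calibrated trajectories are its integral curves. Lemma~\ref{lem:rigid} applies on $\cT$.

\subsection{The calibrated trajectories fill $I(\gamma)$}

\begin{lemma}\label{lem:closed}
If $p_j\in\cT$ converge to $p\in I$ and the vectors $V|_{p_j}$ stay in a compact subset of $TM$, then $p\in\cT$.
\end{lemma}

\begin{proof}
We may assume that $V|_{p_j}\to v\in SM$ and, as $u$ is locally bounded on $I$, that $u(p_j)\to u_0$. Let $\eta_j$ and $\eta$ be the maximal trajectories with initial velocities $V|_{p_j}$ and $v$. The $\eta_j$ are calibrated and converge to $\eta$ in $C^1$ on compact intervals. Let $u_\eta$ be the primitive of the action along $\eta$ with $u_\eta(0)=u_0$. For $t<t'$, by~\eqref{eq:dom},
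\[
  \limsup_kb_k^+(\eta(t))\le\cc(\eta(t),\eta_j(t'))-u(\eta_j(t')).
\]
As $j\to\infty$, the upper limit of the right-hand side is at most $\action[\eta|_{[t,t']}]-u_\eta(t')=-u_\eta(t)$, by~\eqref{eq:usc}. The bound for $b_k^-$ is symmetric, so $\eta$ is calibrated.
\end{proof}

\begin{lemma}\label{lem:all}
We have $\cT=I$.
\end{lemma}

\begin{proof}
The set $\cT$ is open and contains $\gamma$, and $I$ is connected. By Lemma~\ref{lem:closed}, it suffices to show that $V$ is bounded on $\cT$ near each point $p\in I$.

Fix a smooth field $W$ on $M$ with values in $SM$, and a compact neighborhood $K\subseteq I$ of $p$. On $\cT\cap K$, the function $\nu:=\langle V,W\rangle\ge1$ is comparable to the length of $V$ in an auxiliary Riemannian metric. The right-hand side of~\eqref{eq:DV} is at most quadratic in $V$, so $|W\nu|\le C\nu^2$. Thus
\begin{equation}\label{eq:riccati}
  |W(1/\nu)|\le C,\qquad Wu=-\nu-A(W)\qquad\text{on }\cT\cap K.
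\end{equation}
Choose $r_0>0$ such that the integral curves of $W$ starting near $p$ stay in $K$ for parameters $r\in[0,r_0]$. Consider such a curve starting at $x\in\cT$. Since $u$ is bounded on $K$, the second relation in~\eqref{eq:riccati} shows that $\int\nu\,\de r\le C'$ for as long as the curve remains in $\cT$, with $C'$ independent of $x$.

Suppose that the curve first leaves $\cT$ at $r_1\le r_0$. Then $\nu\to\infty$ as $r\uparrow r_1$, by Lemma~\ref{lem:closed}. By~\eqref{eq:riccati}, $1/\nu\le C(r_1-r)$, so $\int_0^{r_1}\nu\,\de r=\infty$, a contradiction. The curve therefore remains in $\cT$ up to $r_0$. Along it $1/\nu\le1/\nu(x)+Cr$, whence
\[
  C'\ge\int_0^{r_0}\nu\,\de r\ge C^{-1}\log\bigl(1+Cr_0\,\nu(x)\bigr).
\]
This bounds $\nu(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

The set $I$ is causally convex, hence globally hyperbolic. Let $Y$ be a smooth spacelike Cauchy hypersurface of $I$~\cite{BS}. Every maximal integral curve of $V$ meets $Y$ exactly once. The flow of $V$ thus identifies $I$ with an open subset of $\RR\times Y$ whose fibers over $Y$ are intervals, with $V=\partial_\tau$.

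The tensors $h$, $\alpha$ and $\beta:=\theta-\de\tau-\tau\alpha$ annihilate $V$, and are invariant under its flow by~\eqref{eq:Lie}. So they are pulled back from $Y$, and
\begin{equation}\label{eq:affine}
  g=\theta^2-h,\qquad \theta=\de\tau+\tau\alpha+\beta.
\end{equation}
These formulas define a Lorentzian metric on all of $\RR\times Y$.

\medskip
We claim that $I=\RR\times Y$. The fiber occupied by $\gamma$ is contained in $I$. Let $x\in I$, and let $r\mapsto(\tau(r),y(r))$, $r\in[0,1]$, be a timelike curve in $I$ from $x$ to a point of $\gamma$. For $\lambda\ge0$ define curves in $\RR\times Y$ by
\[
  \sigma_\lambda(r):=\Bigl(\tau(r)+\lambda\exp\Bigl(-\int_0^r\alpha(\dot y)\Bigr),\ y(r)\Bigr).
\]
By~\eqref{eq:affine}, $\theta(\dot\sigma_\lambda)$ does not depend on $\lambda$, so all these curves are timelike. Let $\lambda_*$ be the infimum of the $\lambda$ for which $\sigma_\lambda$ is not contained in $I$, and suppose that it is finite. Since $I$ is open, $\lambda_*>0$ and $\sigma_{\lambda_*}$ is not contained in $I$. But the curves $\sigma_\lambda$ with $\lambda<\lambda_*$ lie in the compact subset $J^+(x)\cap J^-(\sigma_{\lambda_*}(1))$ of $I$, and so does their limit $\sigma_{\lambda_*}$. This contradiction shows that the fiber through $x$ is complete to the future. The past is treated in the same way, and the claim follows. Being calibrated, all the fibers are complete lines.

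\medskip
Next we show that $\alpha$ is exact. Let $y:[0,1]\to Y$ be a smooth loop. The solutions of
\[
  \dot\tau+\tau\alpha(\dot y)+\beta(\dot y)=|\dot y|_h+1
\]
are timelike lifts of $y$. The map $\tau(0)\mapsto\tau(1)$ is affine, with slope $\exp(-\oint_y\alpha)$. If this slope were different from $1$, the map would have a fixed point, and $M$ would contain a closed timelike curve. Hence $\alpha=-\de\log N$ for a positive function $N$ on $Y$. With $t:=\tau/N$ and $\omega:=\beta/N$ we get $\theta=N(\de t+\omega)$. Since $\theta=-(\de u+A)$, this is~\eqref{eq:normal}. The identity $\Ric_F(V)=0$ is part of Lemma~\ref{lem:rigid}.

\medskip
Let $y_0,y\in Y$ be joined by a path of $N^{-2}h$-length $R$. Traverse the path forth and back, and lift it to a null curve starting at $(0,y_0)$. The contributions of $\omega$ cancel, so the lift ends at $(2R,y_0)$. The ball of radius $R$ around $y_0$ therefore lies in the projection of the compact set $J^+((0,y_0))\cap J^-((2R,y_0))$, and $N^{-2}h$ is complete.

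\medskip
Finally, let $F=0$ on $I$. Then $\alpha=0$, so we may take $N=1$; moreover $\de\omega=0$ and $h$ is complete. On the universal cover $\omega$ is exact, and $g$ is the product of the time axis with a complete metric. In particular $I$ is geodesically complete. A boundary point of $I$ in $M$ could be joined to a nearby point of $I$ by a geodesic, so there is no such point, and $I=M$. If $A=0$, then $g=\de u^2-h$ on $M$ itself.\qed

\section{Application: the Einstein--Maxwell equations}\label{sec:EM}

In this section $E_v$, $B_v$ and $\rho$ refer to the field $\cF$, and $F=s\cF$. The Einstein equation in~\eqref{eq:EM} gives
\[
  \Ric(v,v)=|E_v|^2+\frac{|B_v|^2}{n-3},\qquad v\in SM.
\]
Hence by~\eqref{eq:RicEB}, cf.~\cite[Eq.~(25)]{AM2},
\begin{equation}\label{eq:threshold}
  \Ric_F(mv)=\Bigl(m^2-s^2\,\frac{m^2+1}{2}\Bigr)|E_v|^2+\Bigl(\frac{m^2}{n-3}+\frac{s^2}{2}\Bigr)|B_v|^2-ms\rho(v).
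\end{equation}

\begin{lemma}\label{lem:base}
Let $|s|=1$, and suppose that $g$ and $A=s\cA$ have the form~\eqref{eq:normal} and satisfy the Einstein equation in~\eqref{eq:EM}. Assume either that $\de\omega=0$, or that $n=5$ and $\de\omega$ is self-dual or anti-self-dual. Then $\hat h:=N^{2/(n-3)}h$ is Ricci-flat, and $U:=1/N$ is $\hat h$-harmonic.
\end{lemma}

\begin{proof}
Put $\phi:=\log N$, $V:=N^{-1}\partial_t$ and $B:=N\de\omega$. Then $|E_V|=|\de\phi|$ and $B_V=\pm B$, where norms and derivatives on $Y$ are those of $h$. For a unit vector $X\perp V$, the standard formulas for the Ricci tensor of a stationary metric turn the Einstein equation into
\begin{align*}
  \Delta\phi+|\de\phi|^2+\tfrac12|B|^2&=|\de\phi|^2+\tfrac{1}{n-3}|B|^2,\\
  (\Ric_h-\nabla^2\phi-\de\phi^2)(X,X)+\tfrac12|\iota_XB|^2&=\tfrac{n-2}{n-3}\bigl(|\iota_XB|^2-\de\phi(X)^2\bigr)-\tfrac{1}{n-3}\bigl(|B|^2-|\de\phi|^2\bigr).
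\end{align*}
In both cases of the lemma the terms involving $B$ cancel; in the second case this is because $|\iota_XB|^2=\frac12|B|^2$. So
\[
  \Delta\phi=0,\qquad \Ric_h=\nabla^2\phi-\tfrac{1}{n-3}\bigl(\de\phi^2-|\de\phi|^2h\bigr).
\]
Since $\dim Y=n-1$, the formulas for a conformal change give
\begin{align*}
  \Ric_{\hat h}&=\Ric_h-\nabla^2\phi+\tfrac{1}{n-3}\bigl(\de\phi^2-(\Delta\phi+|\de\phi|^2)h\bigr)=0,\\
  N^{2/(n-3)}\Delta_{\hat h}U&=\Delta U+h^{-1}(\de\phi,\de U)=-U\Delta\phi=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EM}]
Maxwell's equation says that $\rho=0$. For $|s|\le1$ and $m\ge1$, formula~\eqref{eq:threshold} then yields
\[
  \Ric_F(mv)\ge(1-s^2)|E_v|^2+\frac{|B_v|^2}{n-3}.
\]
So~\ref{I} holds and Theorem~\ref{thm:split} applies. Since $\Ric_F(V)=0$, we have $B_V=0$ and $(1-s^2)E_V=0$ on $I(\gamma)$.

If $|s|<1$, then $\cF=0$ on $I(\gamma)$. Hence $I(\gamma)=M$, the metric is Ricci-flat, and (i) follows from the last part of Theorem~\ref{thm:split}. If $|s|=1$, then $B_V=0$ means that $\de\omega=0$. On the universal cover $\omega$ can be absorbed into $\de t$, and Lemma~\ref{lem:base} gives~\eqref{eq:MP}.

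\medskip
Now let $|s|>1$; by symmetry we may take $s>1$. Choose $Q$ with $1/s<Q<1$, and consider the exterior Reissner--Nordstr\"om solution
\[
  g=N^2\de t^2-N^{-2}\de r^2-r^2g_{S^{n-2}},\qquad N^2=1-2x+Q^2x^2,\qquad \cA=Qx\,\de t,
\]
where $x:=r^{3-n}$ ranges from $0$ to the first zero $x_+$ of $N$. It is globally hyperbolic and subextremal, and it is not a Majumdar--Papapetrou spacetime. Every causal curve satisfies
\[
  \action[\sigma]\ge-\int_\sigma(N+sQx)\,\de t,
\]
with equality for curves at rest. The derivative of $N+sQx$ with respect to $x$ is $sQ-1>0$ at $x=0$, and tends to $-\infty$ at $x_+$. So this function attains its maximum in $(0,x_+)$. A particle at rest at the maximum is a complete line $\gamma$, and $I(\gamma)$ is the whole exterior.
\end{proof}

For Theorem~\ref{thm:four} we use the Liouville theorem of Schoen and Yau~\cite{SY}, in the form completed in~\cite{LUY,CL}: \emph{a conformal immersion $\Phi$ of a complete $d$-dimensional Riemannian manifold of nonnegative scalar curvature into $S^d$, $d\ge3$, is injective, and the boundary of its image has zero Newtonian capacity.}

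\begin{proof}[Proof of Theorem~\ref{thm:four}]
The universal cover $\tilde Y$ of $Y$ is three-dimensional, so $\hat h$ is flat, and there is a local isometry $\Phi:(\tilde Y,\hat h)\to\RR^3\subset S^3$. The metric $N^{-2}h=U^4\hat h$ is complete by Theorem~\ref{thm:split}, and it is scalar-flat because $U$ is harmonic. By the Liouville theorem, $\Phi$ is injective and the boundary $Z$ of its image in $\RR^3$ has zero capacity. Such a set does not disconnect $\RR^3$, so $\tilde Y=\RR^3\setminus Z$. The positive harmonic function $U$ extends across $Z$ to a superharmonic function, and the Riesz decomposition gives the stated formula; see~\cite[Chs.~4 and~5]{AG}.

\medskip
The last assertion is in the spirit of~\cite{CN}. We have $\langle\cF,\cF\rangle=-2|\nabla U^{-1}|^2$, with the Euclidean gradient, so suppose that $|\nabla U^{-1}|\le C$ and $Z\neq\varnothing$. By completeness, $U$ is unbounded along the segment from a point $x\notin Z$ to a nearest point of $Z$. Hence $U^{-1}(x)\le C\dist(x,Z)$, and so $U\ge1/(C|\cdot-y|)$ for every $y\in Z$. As $r\to0$, the product of $r$ with the mean of $U$ over the sphere of radius $r$ around $y$ tends to $\mu(\{y\})$. Thus $\mu(\{y\})\ge1/C$ for all $y\in Z$. Since $\mu$ is locally finite, $Z$ is discrete.
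\end{proof}

\begin{remark}
Charged matter can be allowed. If its contribution to $\Ric(v,v)$ is at least $|\rho(v)|$ for all $v\in SM$, then~\ref{I} still holds for $|s|\le1$ by~\eqref{eq:threshold}. For $|s|=1$, a complete line again forces $B_V=0$, so that $I(\gamma)$ is static.
\end{remark}

Rotation does occur once Maxwell's equation is given a Chern--Simons term. For $n=5$ and $M$ oriented, the Einstein equation in~\eqref{eq:EM} together with $\de{\star\cF}=\pm\,\cF\wedge\cF$ are the field equations of minimal supergravity~\cite{GGHPR}.

\begin{theorem}\label{thm:sugra}
Let $(M,g,\cF=\de\cA)$ be a globally hyperbolic solution of five-dimensional minimal supergravity containing a complete line $\gamma$ for a charge-to-mass ratio $s$ with $|s|=1$. Then $I(\gamma)=\RR\times Y$, with
\[
  g=U^{-2}(\de t+\omega)^2-U\hat h,\qquad s\cF=-\de\bigl(U^{-1}(\de t+\omega)\bigr),
\]
where $\hat h$ is Ricci-flat, $U$ is positive and $\hat h$-harmonic, and $\de\omega$ is self-dual or anti-self-dual.
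\end{theorem}

\begin{proof}
Restrict the equation for $\cF$ to $v^\perp$. For one of the two continuous choices of orientation of the spaces $v^\perp$, we obtain $s\rho(v)=|B_v^+|^2-|B_v^-|^2$, where $B_v^\pm$ are the self-dual and anti-self-dual parts of $B_v$. For $m\ge1$, formula~\eqref{eq:threshold} becomes
\[
  \Ric_F(mv)=\tfrac{m^2-1}{2}|E_v|^2+\tfrac{(m-1)^2}{2}|B_v^+|^2+\tfrac{(m+1)^2}{2}|B_v^-|^2\ge0.
\]
So Theorem~\ref{thm:split} applies, and $\Ric_F(V)=0$ gives $B_V^-=0$. Lemma~\ref{lem:base} finishes the proof.
\end{proof}

The rotating black holes of~\cite{BMPV} have this form, with $\hat h$ flat and $\de\omega\neq0$.

\begin{thebibliography}{99}

\bibitem{AGH} L.~Andersson, G.~J. Galloway and R.~Howard, \emph{A strong maximum principle for weak solutions of quasi-linear elliptic equations with applications to Lorentzian and Riemannian geometry}, Comm. Pure Appl. Math. 51 (1998).

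\bibitem{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical potential theory}, Springer, 2001.

\bibitem{Asz} V.~Assenza, \emph{Magnetic curvature and existence of a closed magnetic geodesic on low energy levels}, Int. Math. Res. Not. (2024).

\bibitem{As} R.~Assouline, \emph{Curvature-dimension for autonomous Lagrangians}, arXiv:2409.08001.

\bibitem{AM1} R.~Assouline and D.~Manini, \emph{$L^1$ localization for extended-real-valued Lagrangians and the electromagnetic Monge problem}, arXiv:2611.37769.

\bibitem{AM2} R.~Assouline and D.~Manini, \emph{Displacement convexity in electromagnetic optimal transport on Lorentzian manifolds}, arXiv:2612.02503.

\bibitem{BS} A.~N. Bernal and M.~S\'anchez, \emph{On smooth Cauchy hypersurfaces and Geroch's splitting theorem}, Comm. Math. Phys. 243 (2003).

\bibitem{BGMOS} M.~Braun, N.~Gigli, R.~J. McCann, A.~Ohanyan and C.~S\"amann, \emph{An elliptic proof of the splitting theorems from general relativity}, arXiv:2410.12632.

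\bibitem{BMPV} J.~C. Breckenridge, R.~C. Myers, A.~W. Peet and C.~Vafa, \emph{D-branes and spinning black holes}, Phys. Lett. B 391 (1997).

\bibitem{CaMi} E.~Caponio and E.~Minguzzi, \emph{Solutions to the Lorentz force equation with fixed charge-to-mass ratio in globally hyperbolic space-times}, J. Geom. Phys. 49 (2004).

\bibitem{COO} E.~Caponio, A.~Ohanyan and S.~Ohta, \emph{Splitting theorems for weighted Finsler spacetimes via the $p$-d'Alembertian: beyond the Berwald case}, preprint (2024).

\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications}, Camb. J. Math. 12 (2024).

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{CL} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

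\bibitem{CN} P.~T. Chru\'sciel and N.~S. Nadirashvili, \emph{All electrovacuum Majumdar--Papapetrou spacetimes with non-singular black holes}, Class. Quantum Grav. 12 (1995).

\bibitem{CT} P.~T. Chru\'sciel and P.~Tod, \emph{The classification of static electro-vacuum space-times containing an asymptotically flat spacelike hypersurface with compact interior}, Comm. Math. Phys. 271 (2007).

\bibitem{Esch} J.-H. Eschenburg, \emph{The splitting theorem for space-times with strong energy condition}, J. Differential Geom. 27 (1988).

\bibitem{Gal89} G.~J. Galloway, \emph{The Lorentzian splitting theorem without the completeness assumption}, J. Differential Geom. 29 (1989).

\bibitem{Gal00} G.~J. Galloway, \emph{Maximum principles for null hypersurfaces and null splitting theorems}, Ann. Henri Poincar\'e 1 (2000).

\bibitem{GH} G.~J. Galloway and A.~Horta, \emph{Regularity of Lorentzian Busemann functions}, Trans. Amer. Math. Soc. 348 (1996).

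\bibitem{GGHPR} J.~P. Gauntlett, J.~B. Gutowski, C.~M. Hull, S.~Pakis and H.~S. Reall, \emph{All supersymmetric solutions of minimal supergravity in five dimensions}, Class. Quantum Grav. 20 (2003).

\bibitem{GHu} G.~W. Gibbons and C.~M. Hull, \emph{A Bogomolny bound for general relativity and solitons in $N=2$ supergravity}, Phys. Lett. B 109 (1982).

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HH} J.~B. Hartle and S.~W. Hawking, \emph{Solutions of the Einstein--Maxwell equations with many black holes}, Comm. Math. Phys. 26 (1972).

\bibitem{HZ} S.~Hirsch and Y.~Zhang, \emph{Classification of maximally charged black holes}, arXiv:2608.24843.

\bibitem{Kl} B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017).

\bibitem{LUY} M.~Lesourd, R.~Unger and S.-T. Yau, \emph{Positive scalar curvature on noncompact manifolds and the Liouville theorem}, arXiv:2009.12618.

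\bibitem{Maj} S.~D. Majumdar, \emph{A class of exact solutions of Einstein's field equations}, Phys. Rev. 72 (1947).

\bibitem{McC} R.~J. McCann, \emph{Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity}, Camb. J. Math. 8 (2020).

\bibitem{Min} E.~Minguzzi, \emph{On the existence of maximizing curves for the charged-particle action}, Class. Quantum Grav. 20 (2003).

\bibitem{MS} E.~Minguzzi and M.~S\'anchez, \emph{Connecting solutions of the Lorentz force equation do exist}, Comm. Math. Phys. 264 (2006).

\bibitem{New} R.~P. A.~C. Newman, \emph{A proof of the splitting conjecture of S.-T. Yau}, J. Differential Geom. 31 (1990).

\bibitem{Pap} A.~Papapetrou, \emph{A static solution of the equations of the gravitational field for an arbitrary charge-distribution}, Proc. Roy. Irish Acad. A 51 (1947).

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988).

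\end{thebibliography}

\end{document}
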